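# A short proof that tree-depth can be computed faster than $2^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Giannopoulou and Pilipczuk showed that the tree-depth of an $n$-vertex graph can be computed in time $O(1.9602^n)$. We give a short, self-contained proof. The algorithm is the textbook dynamic program, run once on an explicit list of vertex sets, and its analysis rests on one linear inequality. A second way of generating the list improves the running time to $O(1.9^n)$.

## 1. Introduction

An *elimination forest* of a graph $G$ is a rooted forest on $V(G)$ in which one end of every edge of $G$ is an ancestor of the other. Its *height* is the largest number of vertices on a root-to-leaf path. The *tree-depth* $\operatorname{td}(G)$ is the least height of an elimination forest. Dynamic programming over all vertex subsets computes it in time $O^*(2^n)$, where $O^*$ hides factors polynomial in $n$.

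**Previous work.** The best bound I know of is the following.

**Theorem 1** (Fomin, Giannopoulou and Pilipczuk [4]). *The tree-depth of an $n$-vertex graph, and an optimal elimination forest, can be computed deterministically in time $O(1.9602^n)$.*

This is still the bound quoted by Bonnet, Neuen and Sokołowski [1], who show that time $2^{\Omega(n)}$ is necessary under the Exponential Time Hypothesis. I know of no proof of Theorem 1 other than the original one.

That proof has two phases. The first is a pruned dynamic program, which may miss the optimum. The second handles the missed cases. It uses the structure of lexicographically minimal elimination trees to guess a long path and the subtrees attached to it. It then runs a further exponential dynamic program inside some of the guesses, and orders the path by solving a scheduling problem through bipartite matching.

**What is new.** We add one kind of state to the pruned dynamic program and prove that it then never misses the optimum. This removes the whole second phase, together with the minimal trees and their exchange arguments. The constant $1.9602$ follows by pigeonhole from inequality (3) below. The complete proof of Theorem 1 is in Sections 2–4. The same inequality gives a stronger result, proved in Section 5.

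**Theorem 2.** *Theorem 1 holds with running time $O(1.9^n)$.*

**Credit.** The pruned dynamic program and the states (a) and (b) of Section 4 come from [4]. So does the idea of recognising a separator as the neighbourhood of the side branches together with a smallest component. Lemma 3 is a form of the separator formula of Deogun, Kloks, Kratsch and Müller [3], which is also used in practical solvers [2, 7]. A related three-way pigeonhole argument is used for pathwidth in [6]. Lemma 5, needed only for Theorem 2, is a form of the Fomin–Villanger bound on connected sets [5]. All the lemmas are proved here.

## 2. The dynamic program

Components can be treated separately, so let $G$ be connected, with vertex set $V=\{1,\dots,n\}$. We identify a set $X\subseteq V$ with the subgraph it induces. A set is *connected* if it has exactly one component, and *disconnected* if it has at least two. Neighbourhoods are always taken in $G$: $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$.

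We use three standard consequences of the definition [8].

- The tree-depth of a set is the maximum tree-depth of its components.
- Deleting a vertex lowers tree-depth by at most one, since the vertex can be put back as a new root.
- An elimination forest of a connected set has a single root. Hence every connected $X$ with $|X|\ge2$ satisfies

$$
\operatorname{td}(X)=1+\min_{v\in X}\operatorname{td}(X\setminus\{v\}). \tag{1}
$$

Given a list $\mathcal L$ of connected sets, define $f$ on connected sets by

$$
f(X)=
\begin{cases}
1 & \text{if } |X|=1,\\[2pt]
1+\displaystyle\min_{v\in X}\ \max_{K\text{ component of }X\setminus\{v\}} f(K) & \text{if } |X|\ge 2 \text{ and } X\in\mathcal L,\\[2pt]
\infty & \text{otherwise.}
\end{cases}
\tag{2}
$$

Storing $\mathcal L$ in a trie and processing its members by increasing size, we compute $f(V)$ in time $O^*(|\mathcal L|)$.

If $f(X)$ is finite, following the minimising vertices in (2) produces an elimination tree of $X$ of height $f(X)$. Thus $f(X)\ge\operatorname{td}(X)$ for every list. It remains to find a short list for which $f(V)\le\operatorname{td}(V)$.

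## 3. Which sets the list needs

**Lemma 3.** *Every connected set $C$ with $|C|\ge2$ has a nonempty subset $S$ such that*

1. *$\operatorname{td}(C)=|S|+\operatorname{td}(C\setminus S)$;*
2. *$C\setminus S$ is disconnected or a single vertex;*
3. *$C\setminus S'$ is connected for every $S'\subsetneq S$.*

*Proof.* Sets with properties 1 and 2 exist: keep deleting a minimising vertex in (1) until what remains is disconnected or a single vertex. Let $S$ be an inclusion-minimal such set. It is nonempty by property 2. For $S'\subsetneq S$ we have

$$
\operatorname{td}(C)\le |S'|+\operatorname{td}(C\setminus S')\le |S|+\operatorname{td}(C\setminus S)=\operatorname{td}(C).
$$

So $S'$ has property 1. By minimality it fails property 2, and hence $C\setminus S'$ is connected. ∎

The vertices of $S$ can therefore be deleted in any order. We will delete them in increasing order, so that a single number $j$ records how far the deletion has got.

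For a set $Y\subseteq V$, a component $D$ of $Y$, and $j\in V$, put

$$
\langle Y,D,j\rangle \;=\; V\setminus\Bigl(N[Y\setminus D]\ \cup\ \{u\in N(D): u<j\}\Bigr).
$$

Call a connected set $X$ a *candidate* if $X=\langle Y,D,j\rangle$ for some such triple satisfying

$$
|X|+2|N(X)|+2|Y|\le 2n. \tag{3}
$$

**Lemma 4.** *If $\mathcal L$ contains every candidate, then $f(V)=\operatorname{td}(V)$.*

*Proof.* We show, by induction on $|C|$, that $f(C)\le\operatorname{td}(C)$ for every connected set of the form $C=V\setminus N[R]$ with $R\subseteq V$. Taking $R=\emptyset$ then proves the lemma.

The case $|C|=1$ is clear. Otherwise take $S=\{s_1<\dots<s_p\}$ from Lemma 3. For each $s\in S$, the set $(C\setminus S)\cup\{s\}$ is connected by property 3, so $s$ has a neighbour in every component of $C\setminus S$. Therefore

$$
N(U)\cap C=S\quad\text{for every nonempty union $U$ of components of } C\setminus S. \tag{4}
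$$

*Step 1: every component $K$ of $C\setminus S$ satisfies $f(K)\le\operatorname{td}(K)$.*

If $K$ is the only component, it is a single vertex and the claim is clear. Otherwise let $U$ be the union of the other components. By (4),

$$
K=C\setminus N[U]=V\setminus N[R\cup U],
$$

so the induction hypothesis applies to $K$.

*Step 2: for $1\le i\le p$, the set $X_i=C\setminus\{s_1,\dots,s_{i-1}\}$ is a candidate.*

The set $X_i$ is connected by property 3. Let $D$ be a smallest component of $C\setminus S$, and put $Y=R\cup D$. The sets $R$ and $C$ are disjoint and have no edges between them. So $D$ is a component of $Y$, and $Y\setminus D=R$. Since $N(D)\cap C=S$ by (4), we get $X_i=\langle Y,D,s_i\rangle$.

Since $X_i\subseteq V\setminus N[R]$, the sets $X_i$, $N(X_i)$ and $R$ are pairwise disjoint, so

$$
|X_i|+|N(X_i)|+|R|\le n .
$$

Besides $D$, the set $X_i$ contains $s_p$ and all other components of $C\setminus S$. Either $|D|=1$, or there is another component, which is at least as large as $D$. In both cases

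$$
2|D|\le |X_i| .
$$

Twice the first inequality plus the second gives (3), because $|Y|=|R|+|D|$.

*Conclusion.* By Step 2, the sets $X_1=C,X_2,\dots,X_p$ all lie in $\mathcal L$. Choosing $v=s_i$ in (2) for each $X_i$, and then using Step 1, gives

$$
f(C)\ \le\ p+\max_{K\text{ component of }C\setminus S}f(K)\ \le\ |S|+\operatorname{td}(C\setminus S)\ =\ \operatorname{td}(C). \qquad ∎
$$

## 4. Proof of Theorem 1

> **Algorithm.** For every $W\subseteq V$ with $|W|\le 2n/5$, put into $\mathcal L$ those of the following sets that are connected:
>
> (a) $W$ itself;
>
> (b) the components of $V\setminus W$;
>
> (c) the sets $\langle W,D,j\rangle$, for every component $D$ of $W$ and every $j\in V$.
>
> Then compute $f(V)$ by (2).

*Correctness.* Let $X=\langle Y,D,j\rangle$ be a candidate, with the triple satisfying (3). The coefficients on the left of (3) sum to $5$, so one of $X$, $N(X)$ and $Y$ has size at most $2n/5$. Taking that set as $W$ puts $X$ into $\mathcal L$ by (a), (b) or (c), respectively. For (b), note that a connected set $X$ is a component of $V\setminus N(X)$. By Lemma 4, the algorithm computes $\operatorname{td}(G)$, and the minimisers in (2) give an optimal elimination tree.

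*Running time.* For $0<\alpha\le 1/2$, the number of sets $W\subseteq V$ with $|W|\le\alpha n$ is at most

$$
\bigl(\alpha^{\alpha}(1-\alpha)^{1-\alpha}\bigr)^{-n}. \tag{5}
$$

Indeed, the weights $\alpha^{|W|}(1-\alpha)^{n-|W|}$ sum to $1$ over all subsets of $V$, and each set counted has weight at least $\alpha^{\alpha n}(1-\alpha)^{(1-\alpha)n}$.

For $\alpha=2/5$, the bound (5) equals $(3125/108)^{n/5}$. Each $W$ contributes $O(n^2)$ sets, found in polynomial time. So the algorithm runs in time $O^*\bigl((3125/108)^{n/5}\bigr)$. Since $3125/108<28.94<1.9602^5$, this is $O(1.9602^n)$. ∎

## 5. Proof of Theorem 2

We replace (a) and (b) by a direct search. Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=\varphi+1$.

**Lemma 5.** *For $m\ge0$, the connected sets $X$ with $|X|+2|N(X)|\le m$ can be listed in time $O^*(\varphi^m)$.*

*Proof.* For each $v\in V$, call the following procedure with $(A,B)=(\{v\},\emptyset)$.

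- If $|A|+2|B|>m$, stop.
- Otherwise, if $N(A)=B$, output $A$.
- Otherwise pick $u\in N(A)\setminus B$, and recurse on $(A\cup\{u\},B)$ and on $(A,B\cup\{u\})$.

Throughout, $A$ is connected and $B\subseteq N(A)$. Every output is therefore one of the required sets.

Conversely, let $X$ be a required set and let $v\in X$. Follow the branch that puts $u$ into $A$ exactly when $u\in X$. Along it, $A\subseteq X$ and $B\subseteq N(X)$, so the first rule never applies. The branch ends with $N(A)=B\subseteq N(X)$, and then $A=X$ because $X$ is connected.

For the running time, let $b=m-|A|-2|B|$. Every call has $b\ge-2$, and the two recursive calls lower $b$ by $1$ and by $2$. Since $\varphi^{b+1}+\varphi^{b}=\varphi^{b+2}$, induction shows that the recursion tree of a call has at most $\varphi^{b+2}$ leaves. Its depth is at most $n$. ∎

Now let $\mathcal L$ consist of

- the connected sets $\langle Y,D,j\rangle$ with $|Y|\le n/3$, and
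- the connected sets $X$ with $|X|+2|N(X)|\le 4n/3$.

By (3), every candidate is of one of these two kinds, so Lemma 4 applies. The first kind can be listed in time $O^*\bigl((27/4)^{n/3}\bigr)$, by (5) with $\alpha=1/3$. The second can be listed in time $O^*(\varphi^{4n/3})$, by Lemma 5. Since

$$
27/4<\varphi^4<6.855<6.859=1.9^3,
$$

the total running time is $O(1.9^n)$. ∎
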